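\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\let\le\leqslant
\let\ge\geqslant
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Critical cycles of endomorphisms of projective space}
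\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n,d\ge2$ and let $D$ be the dimension of the moduli space of degree-$d$ endomorphisms of $\P^n$. We prove that the maps with $D$ distinct critical cycles are Zariski dense, and that the periods can be prescribed once they are large. In the space of maps with $r$ marked critical points, the periodic markings are dense if and only if $r\le D$. It follows that the number of preperiodic critical points is bounded on a dense open set of endomorphisms of the plane.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,d\ge2$ and an algebraically closed field $K$ of characteristic $0$. Write $\End^n_d$ for the space of degree-$d$ endomorphisms of $\P^n$, and $C_f$ for the critical hypersurface of $f\in\End^n_d$. A \emph{critical cycle} of $f$ is a periodic orbit that meets $C_f$.

Olechnowicz \cite[Main Theorem]{Ole} showed that the maps with one critical cycle are Zariski dense in $\End^n_d$. He deduced the density of post-critically dynamically improper maps, under a restriction on $(n,d)$ that has since been lifted by Olechnowicz and Weinreich \cite{OW}. Now, a critical cycle imposes one condition on the conjugacy class of $f$, and conjugacy classes depend on
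\[
D=\dim\End^n_d-\dim\PGL_{n+1}=(n+1)\binom{n+d}{d}-(n+1)^2
\]
parameters. One may therefore hope for $D$ critical cycles at once. On $\P^1$ this is known \cite{BB,BE}, and the matter ends there because $D=2d-2$ is the number of critical points. In higher dimension $C_f$ is infinite, so there is no evident ceiling.

We show that $D$ is attained, and that it is the exact threshold in the irreducible variety
\[
\CC_r=\{(f,c_1,\ldots,c_r)\in\End^n_d\times(\P^n)^r : c_1,\ldots,c_r\in C_f\}.
\]
Call a point of $\CC_r$ \emph{(pre)periodic} if every $c_i$ is (pre)periodic under $f$, and let $\hat h_f$ denote the canonical height.

\begin{mainthm}
Let $n,d\ge2$.
\begin{enumerate}[(a)]
\item For each non-empty Zariski open $\UU\subseteq\CC_D$ there is an $s_0$ with the following property. For all integers $s_1,\ldots,s_D\ge s_0$ there exists $(f,c_1,\ldots,c_D)\in\UU$ such that $c_i$ has exact period $s_i$ and the $D$ cycles are pairwise disjoint. In particular, the maps with $D$ distinct critical cycles are Zariski dense in $\End^n_d$.
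\item There is a proper closed subset $W\subset\CC_{D+1}$, defined over $\Qbar$, containing every preperiodic point. Moreover, for some $\varepsilon>0$ we have $\sum_i\hat h_f(c_i)\ge\varepsilon$ at every $\Qbar$-point outside $W$.
\end{enumerate}
Thus the periodic points are Zariski dense in $\CC_r$ if and only if $r\le D$, and the same holds for the preperiodic points.
\end{mainthm}

\begin{cor}\label{cor:uniform}
There are an integer $b$ and a dense open subset of $\End^n_d$ such that, for every $f$ in this subset, the preperiodic critical points of $f$ are zeros of a form of degree at most $b$ that vanishes on no component of $C_f$. When $n=2$, such an $f$ has at most $3(d-1)b$ preperiodic critical points.
\end{cor}

The closest earlier work is that of Gauthier, Taflin, and Vigny \cite{GTV}, who proved that post-critically finite maps are not dense and that the bifurcation measure is nonzero. We use the latter fact. Combined with a theorem of DeMarco and Mavraki \cite[Theorem 1.5]{DM1}, it yields the density of \emph{pre}periodic points in $\CC_D$; part (a) supplies periodic ones, with prescribed periods. For regular \emph{polynomial} endomorphisms, Corollary \ref{cor:uniform} has an analogue in \cite[Theorem D]{GTV} and \cite{GoT}, which Gauthier and Taflin \cite{GT} recently extended to other subvarieties. Those proofs need the local Green functions to be non-negative, and uniform bounds on $\End^n_d$ are left open in \cite{GT}. For split maps of $(\P^1)^N$, results parallel to (b) are proved in \cite{MS,DM2}.

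To prove (a), we steer $D$ critical points into an expanding Cantor set, adapting an argument of Dujardin \cite{Duj}, and then close up their orbits. The proof of (b) works for any non-degenerate family of irreducible hypersurfaces with at least two parameters (Theorem \ref{thm:gap}). Following Ullmo \cite{Ull}, Zhang \cite{Zha}, and Mavraki--Schmidt \cite{MS}, we use equidistribution to show that too many small points would force certain measures to coincide. The new step is a second moment estimate near the diagonal, which shows that they do not.

Our notion of sharpness concerns marked maps, and it falls short of the following.

\begin{q}\label{q:sharp}
Is there a dense open subset of $\End^n_d$ on which every map has at most $D$ critical cycles?
\end{q}

We expect so, but have not proved it: the set $W$ might dominate $\End^n_d$. For $n=2$ the largest number of critical cycles occurring on a dense set of maps lies between $D$ and $3(d-1)b$. For $n\ge3$ we obtain only the lower bound.

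\section{Marked critical points}

\begin{propn}\label{propn:irr}
For $f$ in a dense open subset of $\End^n_d$, the Jacobian determinant of $f$ is irreducible. Hence every $\CC_r$ is irreducible.
\end{propn}

\begin{proof}
The first claim is due to Ingram--Ramadas--Silverman \cite{IRS} and Olechnowicz--Weinreich \cite{OW}; we recall the argument in characteristic $0$. The projection $\CC_1\to\P^n$ is $\PGL_{n+1}$-equivariant, and its fibre over $(1:0:\ldots:0)$ is cut out by the determinant of a matrix of distinct coefficients of $f$ (see \cite[\S6]{Ole}). So the scheme $\CC_1$ is smooth outside a subset of codimension $3$. By generic smoothness, the same is true of $C_f$ for general $f$. A reducible or non-reduced hypersurface of $\P^n$ is singular in codimension at most $1$, whence the claim.

Every component of $\CC_r$ has dimension at least $\dim\End^n_d+r(n-1)$, so it dominates $\End^n_d$. The general fibre $C_f^r$ is irreducible, so there is only one component.
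\end{proof}

\begin{eg}\label{eg:wander}
Let $f=(x_0^d+x_1^d:x_1^d:\ldots:x_n^d)$, as in \cite[\S4]{Ole}. Then $C_f=V(x_0\cdots x_n)$. The hyperplanes $V(x_i)$ with $i>0$ are fixed, while $f^a(V(x_0))=V(x_0-u_ax_1)$, where $u_a>0$ is the $a$th iterate of $0$ under $z^d+1$. It follows that for each $a\ge1$ the conditions
\[
f^a(c)\in C_f\qquad\text{and}\qquad c\in f^a(C_f)
\]
define \emph{proper} closed subsets of $\CC_1$. Both are invariant under conjugation.
\end{eg}

\section{Green currents}\label{sec:green}

Fix an embedding $\Qbar\subset\C$. Whenever we speak of a general family, $D$ may be any integer $\ge2$.

\begin{defn}
A \emph{family} consists of a smooth irreducible affine variety $S$ of dimension $D\ge2$, endomorphisms $f_t$ of $\P^n$ given by forms of degree $d$ with coefficients regular on $S$, and a hypersurface $Y\subset S\times\P^n$ given by a form of degree $e$ that is irreducible at every $t\in S$. All of these are defined over $\Qbar$. We write
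\[
X_r=\{(t,z_1,\ldots,z_r): z_1,\ldots,z_r\in Y_t\}
\]
and $\pi:X_r\to S$ for the projection.
\end{defn}

As in Proposition \ref{propn:irr}, $X_r$ is irreducible of dimension $D+r(n-1)$.

Let $\hat f(t,z)=(t,f_t(z))$, and let $\omega$ be the Fubini--Study form with $\int\omega^n=1$. On $S(\C)\times\P^n(\C)$ we have $d^{-k}(\hat f^k)^*\omega=\omega+\ddc g_k$, where $g_k$ converges locally uniformly. The limit is the \emph{Green current} $T$. It has continuous potentials, $\hat f^*T=d\cdot T$, and $T^{n+1}=0$. On the fibre over $t$ it defines the equilibrium measure $\mu_t=T^n$ and a measure $\nu_t=T^{n-1}\wedge[Y_t]$ of mass $e$. Both depend continuously on $t$.

Writing $T_i$ for the pullback of $T$ by $(t,z_i)$, define measures
\[
\lambda=T_1^n\wedge\ldots\wedge T_D^n\wedge[X_D],\qquad
\lambda_i=T_i^{n-1}\wedge\bigwedge_{j\ne i}T_j^n\wedge[X_{D+1}]\quad(1\le i\le D+1),
\]
and put $\beta=\pi_*\lambda$. The family is \emph{non-degenerate} if $\lambda\ne0$.

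We use the standard properties of such products \cite[III.3]{Dem}. They are continuous under weak convergence of the positive closed current and locally uniform convergence of the continuous potentials. By the Chern--Levine--Nirenberg (CLN) inequality, their mass on a compact set is bounded in terms of the sup norms of the potentials and the volume of the variety on a slightly larger set. On a manifold, plurisubharmonic functions are locally integrable against them; in particular they do not charge proper analytic subsets. On a singular variety we apply this to a resolution.

\begin{propn}\label{propn:fubini}
The measure $\lambda_i$ is obtained by distributing $(t,(z_j)_{j\ne i})$ according to $\lambda$, and then $z_i$ according to $\nu_t$.
\end{propn}

\begin{proof}
Fix a test function and replace $T$ throughout by the smooth form $d^{-k}(\hat f^k)^*\omega$. The factors with $j\ne i$ give a form of top degree on $X_D$, so the claim becomes Fubini's theorem. As $k\to\infty$, the inner integral over $Y_t$ converges locally uniformly on $X_D$ to a continuous function, because $[Y_t]$ is continuous in $t$ and $g_k$ converges locally uniformly. Hence the identity passes to the limit.
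\end{proof}

The group $\PGL_{n+1}$ acts on $\End^n_d$ with finite stabilizers \cite{PST}. So we may choose a locally closed $S\subset\End^n_d$ over $\Qbar$, of dimension $\dim\End^n_d-\dim\PGL_{n+1}$, whose conjugates are dense. After shrinking $S$, Proposition \ref{propn:irr} shows that $Y_t=C_{f_t}$ defines a family, which we call the \emph{critical family}. For it, the conjugation map $\PGL_{n+1}\times X_r\to\CC_r$ is dominant.

We now quote three results.

\begin{thm}[{Gauthier--Taflin--Vigny \cite[Theorem C]{GTV}}]\label{thm:GTV}
The critical family is non-degenerate.
\end{thm}

Indeed, their bifurcation measure is a positive multiple of $\beta$. The choice of $S$ is immaterial, since two choices become conjugate over a common generically finite cover and $\lambda$ does not charge subvarieties.

\begin{thm}[{Yuan--Zhang \cite[Theorem 6.2.3]{YZ}}]\label{thm:YZ}
Consider a polarized family of endomorphisms over a quasi-projective base, with Green current $\hat T$, and a geometrically irreducible closed subvariety $Z$ of its total space, all defined over a number field. Suppose $\hat T^{\dim Z}\wedge[Z]\ne0$. Then this measure is finite. Moreover, if a sequence in $Z(\Qbar)$ meets each proper subvariety only finitely often and has canonical height tending to $0$, then its Galois orbits equidistribute towards the normalization of this measure.
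\end{thm}

\begin{thm}[{Briend--Duval \cite{BD}, Dinh--Sibony \cite[\S1.4]{DS}}]\label{thm:BD}
Let $g\in\End^n_d(\C)$ have equilibrium measure $\mu$, and let $y$ be a point outside the post-critical set $\bigcup_{a\ge1}g^a(C_g)$.
\begin{enumerate}[(a)]
\item The sets $g^{-m}(y)$ equidistribute towards $\mu$ as $m\to\infty$.
\item There is a ball centred at $y$ on which, for all large $m$, the map $g^m$ has at least $\frac12d^{nm}$ holomorphic inverse branches whose images have diameter tending uniformly to $0$ with $m$.
\end{enumerate}
\end{thm}

\section{Main Theorem: Reduction step}

The two halves of the Main Theorem come from the following statements.

\begin{thm}\label{thm:close}
In the critical family, let $\UU\subseteq X_D(\C)$ be non-empty and Zariski open. For all sufficiently large $s_1,\ldots,s_D$ there exists $(t,z_1,\ldots,z_D)\in\UU$ such that the $z_i$ lie in distinct cycles of $f_t$, of exact periods $s_i$.
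\end{thm}

\begin{thm}\label{thm:gap}
For every non-degenerate family there exists $\varepsilon>0$ such that the points of $X_{D+1}(\Qbar)$ with $\sum_i\hat h_{f_t}(z_i)<\varepsilon$ are not Zariski dense.
\end{thm}

\begin{rmk}
The standing assumption $\dim S\ge2$ matters. For the $d$th power map and $Y_t=V(x_0-tx_1)$ we have $\lambda\ne0$, yet preperiodic points are dense in every $X_r$.
\end{rmk}

\begin{proof}[Proof of the Main Theorem]
(a) The set $\UU$ is defined over a countable algebraically closed subfield of $K$, and for given $s_i$ the desired points form a constructible set over that field. So we may assume $K=\C$. We may also replace $\UU$ by the union of its conjugates. Then $\UU$ meets $X_D$, and Theorem \ref{thm:close} applies.

(b) By Theorems \ref{thm:GTV} and \ref{thm:gap}, the sum of the heights is at least $\varepsilon$ on a non-empty open subset of $X_{D+1}$. Canonical heights are invariant under conjugation, so the same holds outside a proper closed $W\subset\CC_{D+1}$ defined over $\Qbar$. Any preperiodic $K$-point lies on a subvariety defined over $\Qbar$ that consists of preperiodic points. The $\Qbar$-points of this subvariety have height $0$, so it is contained in $W$.

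The last assertion follows because the forgetful maps $\CC_{r+1}\to\CC_r$ are surjective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
We use a standard argument (cf.~\cite[Lemma 4.3]{GGK}). Choose a multihomogeneous form $\Phi(f;z_1,\ldots,z_{D+1})$ vanishing on $W$ but not on $\CC_{D+1}$, and let $b$ bound its degree in each $z_i$. For $f$ in a dense open set, $C_f$ is irreducible and $\Phi(f;\cdot)$ does not vanish identically on $C_f^{D+1}$. Let $\Sigma$ be the set of preperiodic critical points of such an $f$. Then $\Phi(f;\cdot)$ vanishes on $\Sigma^{D+1}$, so there is a least $i\ge1$ for which it vanishes on $\Sigma^i\times C_f^{D+1-i}$. By minimality, we can specialize the variables other than $z_i$ to get a form that vanishes on $\Sigma$ but not on $C_f$. For $n=2$, apply B\'ezout's theorem.
\end{proof}

Theorems \ref{thm:close} and \ref{thm:gap} rest on two lemmas, which are proved in Sections \ref{sec:horse} and \ref{sec:moment}. Given an affine chart of $\P^n$, write $B_\rho$ for the Euclidean ball of radius $\rho$ about its origin.

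\begin{lem}\label{lem:1}
In a non-degenerate family, let $\UU\subseteq X_D(\C)$ be non-empty and Zariski open. There exist a smooth point $\xi=(t_0,c_1,\ldots,c_D)\in\UU$, a neighbourhood $U$ of $t_0$, an affine chart of $\P^n$, integers $k,m\ge1$, and holomorphic maps
\[
\gamma_i:U\to B_1,\qquad h_{i,j}:U\times B_3\to B_1\qquad(1\le i\le D,\ j\ge1)
\]
such that:
\begin{enumerate}[(i)]
\item $\mu_{t_0}(B_1)>0$, and $\xi$ lies on no proper subvariety of $X_D$ defined over $\Qbar$;
\item $f_t^{mj}(h_{i,j}(t,x))=x$ and $\|h_{i,j}(t,x)-\gamma_i(t)\|\le2^{2-j}$;
\item $\xi$ is an isolated solution in $X_D$ of the system $f_t^k(z_i)=\gamma_i(t)$, $1\le i\le D$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:2}
In a non-degenerate family, the measures $\lambda_1,\ldots,\lambda_{D+1}$ are not all equal.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:close}]
Take the data of Lemma \ref{lem:1}. By (i) and Example \ref{eg:wander}, the $c_i$ are distinct, they lie outside the post-critical set of $f_{t_0}$, and $f_{t_0}^a(c_i)$ is not critical for any $a\ge1$.

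By Theorem \ref{thm:BD}(a), there is an $\ell_0$ such that each $c_i$ has an $f_{t_0}^\ell$-preimage in $B_1$ for every $\ell\ge\ell_0$. The map $f^\ell_{t_0}$ is unramified at these preimages. So for $\ell_0\le\ell<\ell_0+m$ there are holomorphic maps $q_{i,\ell}$, from a neighbourhood of $(t_0,c_i)$ in $S\times\P^n$ to $B_1$, with $f_t^\ell(q_{i,\ell}(t,z))=z$.

Choose a closed coordinate ball $\Omega'\subset\UU$ about $\xi$ on which all these maps are defined and $\xi$ is the only solution of the system in (iii). Shrink it so that throughout $\Omega'$ the $z_i$ are distinct, $f_t^k(z_i)\in B_1$, and $f_t^a(z_i)$ is not critical for $0<a<k$. Consider the system
\begin{equation}\label{eq:close}
f_t^k(z_i)=h_{i,j_i}\bigl(t,q_{i,\ell_i}(t,z_i)\bigr)\qquad(1\le i\le D).
\end{equation}
It consists of $nD$ equations on a ball of dimension $nD$. By (ii), it converges uniformly to the system in (iii) as $\min j_i\to\infty$. By Rouch\'e's theorem it has a solution in $\Omega'$ once all the $j_i$ are large, whatever the $\ell_i\in[\ell_0,\ell_0+m)$.

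At such a solution $f_t^{s_i}(z_i)=z_i$, where $s_i=k+mj_i+\ell_i$, and all large $s_i$ can be written in this way. The right side of \eqref{eq:close} is a local inverse of $f_t^{s_i-k}$, so $f_t^a(z_i)$ is not critical for $k\le a<s_i$ either. Thus $f_t^a(z_i)$ is critical for no $a$ with $0<a<s_i$. Hence $z_i$ has exact period $s_i$ and is the only critical point in its cycle. As the $z_i$ are distinct, so are their cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose not. Since $X_{D+1}$ has only countably many subvarieties over $\Qbar$, there is a sequence in $X_{D+1}(\Qbar)$ that meets each proper subvariety finitely often and along which every $\hat h_{f_t}(z_i)$ tends to $0$.

For any positive integers $a_i$, the bundle $\mathcal O(a_1,\ldots,a_{D+1})$ polarizes $(f_t,\ldots,f_t)$. Its canonical height is $\sum a_i\hat h_{f_t}(z_i)$ and its Green current is $\sum a_iT_i$. Since $\dim X_{D+1}=n(D+1)-1$ and $T_i^{n+1}=0$, the top power of this current on $X_{D+1}$ is a positive multiple of $\sum\lambda_i/a_i$. By Proposition \ref{propn:fubini}, the $\lambda_i$ all have the same nonzero mass. Theorem \ref{thm:YZ} now shows that
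\[
\frac{\sum_i\lambda_i/a_i}{\sum_i1/a_i}
\]
is independent of $(a_i)$, because a single sequence of Galois orbits has only one limit. So the $\lambda_i$ are all equal, contrary to Lemma \ref{lem:2}.
\end{proof}

\section{Horseshoes}\label{sec:horse}

We begin the proof of Lemma \ref{lem:1} with a well-known consequence of Theorem \ref{thm:BD}.

\begin{propn}\label{propn:branches}
Let $g\in\End^n_d(\C)$ have equilibrium measure $\mu$. There are an affine chart and $\kappa>0$ such that $\mu(B_1)>0$ and, for arbitrarily large $m$, the map $g^m$ has at least $\kappa d^{nm}$ inverse branches $B_6\to B_1$.
\end{propn}

\begin{proof}
The post-critical set is $\mu$-null. Centre the chart at a point $y_0\in\supp\mu$ outside it, and scale so that $B_6$ lies in the ball of Theorem \ref{thm:BD}(b). Choose a compact set $L$ disjoint from the post-critical set with $\mu(L)>3/4$. By Theorem \ref{thm:BD}(a), each point of $L$ is the centre of a ball $\Delta$ carrying an inverse branch $\Delta\to B_1$ of some iterate. Finitely many of the halved balls $\frac12\Delta$, say $p$, cover $L$.

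For large $m$, these halved balls contain at least $\frac34d^{nm}$ points of $g^{-m}(y_0)$. So at least $d^{nm}/4p$ of the branches from Theorem \ref{thm:BD}(b) send $y_0$ into the same $\frac12\Delta$, and hence send $B_6$ into $\Delta$. Compose them with the branch $\Delta\to B_1$, whose order is bounded independently of $m$.
\end{proof}

Put $N=nD=\dim X_D$ and $P=(\P^n)^D$. Let $F$ act on $S\times P$ by $f_t$ in each factor. Choose a smooth point $\xi_*\in\supp\lambda$, lying over $t_*$. Apply Proposition \ref{propn:branches} to $f_{t_*}$, and fix $m$ so large that the number $M$ of branches satisfies
\begin{equation}\label{eq:rho}
\tau:=d^{(N-1/2)m}/M^D<1.
\end{equation}
On a small ball $U$ about $t_*$ we have $\mu_t(B_1)>0$, and the branches extend to holomorphic maps $U\times B_5\to B_1$ inverting $f_t^m$. By Cauchy's estimate they are $\frac12$-Lipschitz on $B_3$ for each $t$.

A \emph{letter} $\alpha$ is a $D$-tuple of these branches. It defines a section $H_\alpha:U\times B_3^D\to U\times B_1^D$ of $F^m$. For a word $v=\alpha_1\ldots\alpha_j$, let $Z_v$ be the image of $H_v=H_{\alpha_1}\circ\ldots\circ H_{\alpha_j}$. The sets $Z_v$ with $|v|=j$ are pairwise disjoint. Each is open and closed in $F^{-mj}(U\times B_3^D)$ and is mapped biholomorphically onto $U\times B_3^D$ by $F^{mj}$.

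For an infinite word $w$ with initial segments $w|j$, the maps $H_{w|j}$ converge uniformly, and the $Z_{w|j}$ shrink to the graph $\Gamma_w$ of a holomorphic map $U\to B_1^D$. We choose $w$ at random, with independent and uniformly distributed letters.

Let $\Omega\subset X_D$ be a coordinate ball about $\xi_*$, relatively compact in $\pi^{-1}(U)$, with Euclidean form $\sigma$. Put $a_\ell=F^\ell|_\Omega$. Let $\varpi=\omega_U+\omega_1+\ldots+\omega_D$, where $\omega_U$ is a K\"ahler form on $U$. The forms $d^{-\ell}a_\ell^*\varpi$ have locally uniformly bounded potentials. So by CLN, if $R\subseteq\Omega$ is analytic of pure dimension $p$ and $L\subset\Omega$ is compact, then
\begin{equation}\label{eq:CLN}
\int_{R\cap L}a_\ell^*\varpi^{p'}\wedge\sigma^{p-p'}=O(d^{p'\ell})\qquad(0\le p'\le p).
\end{equation}

\begin{propn}\label{propn:hit}
For large $k$, the set $a_k(\Omega)$ meets $\Gamma_w$ with positive probability.
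\end{propn}

\begin{proof}
Fix a smooth $\chi\ge0$ with compact support in $\Omega$ and $\int\chi\,\dd\lambda>0$. We first claim that every smooth $(2N-1)$-form $\eta$ on $U\times P$ satisfies
\begin{equation}\label{eq:CS}
\int_\Omega|\dd\chi\wedge a_\ell^*\eta|=O(d^{(N-1/2)\ell}).
\end{equation}
Indeed, if $\varsigma_1\ge\ldots\ge\varsigma_N$ are the complex singular values of the derivative of $a_\ell$, then $|a_\ell^*\eta|=O(\varsigma_1^2\cdots\varsigma_{N-1}^2\varsigma_N)$. This is bounded by a constant times the geometric mean of the densities of $a_\ell^*\varpi^N$ and $a_\ell^*\varpi^{N-1}\wedge\sigma$. Now apply Cauchy--Schwarz and \eqref{eq:CLN}.

Let $\theta\ge0$ be a smooth form of top degree on $P$, of mass $1$, with compact support in $B_1^D$. Regard it as a closed form on $U\times P$. For $|v|=j$, let $\theta_v$ equal $(F^{mj})^*\theta$ on $Z_v$ and $0$ elsewhere. This is a smooth closed form with integral $1$ on each fibre $\{t\}\times P$. Put
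\[
I(v)=\int_\Omega\chi\,a_k^*\theta_v .
\]
The forms $\theta$ and $\omega_1^n\wedge\ldots\wedge\omega_D^n$ are cohomologous on $P$. By Stokes' theorem and \eqref{eq:CS}, the empty word has
\begin{equation}\label{eq:I0}
I(\varnothing)=d^{Nk}\Bigl(\int\chi\,\dd\lambda+o(1)\Bigr)\qquad(k\to\infty).
\end{equation}

For each letter $\alpha$, the Poincar\'e lemma with compact vertical supports \cite[Proposition 6.16]{BT} gives $\theta_\alpha-\theta=\dd\eta_\alpha$, where $\eta_\alpha$ is smooth with fibrewise compact support in $U\times B_2^D$. Hence $\theta_{v\alpha}-\theta_v$ is the differential of the smooth form equal to $(F^{mj})^*\eta_\alpha$ on $Z_v$ and to $0$ elsewhere. Since the $Z_v$ are disjoint, Stokes' theorem and \eqref{eq:CS} give
\[
\sum_{|v|=j}|I(v\alpha)-I(v)|\le\int_\Omega|\dd\chi\wedge a_{k+mj}^*\eta_\alpha|=O\bigl(d^{(N-1/2)(k+mj)}\bigr).
\]
There are $M^{Dj}$ words of length $j$. So the expectation of $|I(w|j+1)-I(w|j)|$ is $O(d^{(N-1/2)k}\tau^j)$, uniformly in $j$ and $k$. By \eqref{eq:rho}, the sequence $I(w|j)$ converges almost surely and in mean. The limit has expectation $I(\varnothing)+O(d^{(N-1/2)k})$, which is positive for large $k$ by \eqref{eq:I0}. Whenever the limit is positive, the compact set $a_k(\supp\chi)$ meets $Z_{w|j}$ for all large $j$, and therefore meets $\Gamma_w$.
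\end{proof}

\begin{propn}\label{propn:miss}
Fix $k$ and a proper closed subvariety $R\subset X_D$. Almost surely, $a_k(R\cap\Omega)$ does not meet $\Gamma_w$.
\end{propn}

\begin{proof}
We may assume $R$ is irreducible, of dimension $p\le N-1$. It suffices to treat $a_k(R\cap L)$ for a compact $L\subset\Omega$. Let $L'\subset\Omega$ be a compact neighbourhood of $L$. Let $G_j\subset\Omega\times P$ be the graph over $R\cap\Omega$ of the $P$-component of $a_{k+mj}$. By \eqref{eq:CLN}, its volume over $L'$ is $O(d^{pmj})$.

Suppose $\zeta\in R\cap L$ and $a_k(\zeta)\in\Gamma_w$. The point of $G_j$ over $\zeta$ lies in $L\times B_1^D$, so it is the centre of a ball of fixed radius inside $L'\times B_2^D$. Within that ball, the part of $G_j$ on which $a_k\in Z_{w|j}$ is open and closed in $G_j$. Thus it is an analytic set through the centre. By Lelong's theorem its volume is bounded below by a positive constant.

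These parts are disjoint for different words $w|j$, so only $O(d^{pmj})$ words of length $j$ can occur. The probability in question is therefore $O(d^{pmj}M^{-Dj})=O(\tau^j)$ for every $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:1}]
Fix $k$ as in Proposition \ref{propn:hit}. Apply Proposition \ref{propn:miss} to the complement of $\UU$ and to the countably many proper subvarieties defined over $\Qbar$. We obtain a word $w$ such that the analytic set $a_k^{-1}(\Gamma_w)$ is non-empty and avoids all of them.

This set is discrete. Otherwise, some affine coordinate on $X_D$, defined over $\Qbar$, would be nonconstant on a germ of curve in it. By the open mapping theorem that coordinate would take an algebraic value there, producing a point on a proper subvariety defined over $\Qbar$.

Let $\xi$ be any point of $a_k^{-1}(\Gamma_w)$. Let the $\gamma_i$ be the components of the map whose graph is $\Gamma_w$, and let the $h_{i,j}$ be the components of $H_{w|j}$. Then (i) and (iii) hold, and (ii) follows from the Lipschitz bound.
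\end{proof}

\section{Second moments}\label{sec:moment}

If the $\lambda_i$ coincided, then for a given $t$ the marked points would be independent with law $\nu_t/e$. The next inequality is the consequence we need. Here $\{z_i\in E\}$ abbreviates $\{(t,z_i)\in E\}$.

\begin{propn}\label{propn:moment}
Suppose $\lambda_1=\ldots=\lambda_{D+1}$. Let $E\subset Y$ be a Borel set lying over a relatively compact Borel set $\Pi\subset S$. Then
\[
e\,\lambda\{z_1\in E\}^2\le\beta(\Pi)\,\lambda_2\{z_1\in E,\ z_{D+1}\in E\}.
\]
\end{propn}

\begin{proof}
Put $\varphi(t)=\nu_t(E_t)$, and let $G\ge0$ be a Borel function on $S$. Integrate $G(t)$ over $\{z_{D+1}\in E\}$, first against $\lambda_{D+1}$ and then against $\lambda_1$. By Proposition \ref{propn:fubini} and the symmetry of $\lambda$,
\[
\int G\varphi\,\dd\beta=e\int_{\{z_1\in E\}}G\,\dd\lambda .
\]
Taking $G=1$ gives $\int\varphi\,\dd\beta=e\,\lambda\{z_1\in E\}$. Taking $G=\varphi$ gives
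\[
\int\varphi^2\,\dd\beta=e\,\lambda_{D+1}\{z_1,z_{D+1}\in E\}=e\,\lambda_2\{z_1,z_{D+1}\in E\}.
\]
Since $\varphi$ vanishes outside $\Pi$, the claim follows from Cauchy--Schwarz.
\end{proof}

We shall violate this inequality by magnifying small sets $E$ with the dynamics, a technique that goes back to Buff and Epstein \cite{BE}. The magnified varieties are controlled by a volume bound.

\begin{propn}\label{propn:vol}
Let $L,L'$ be compact subsets of a K\"ahler manifold $\mathcal M$, with $L$ in the interior of $L'$, and let $Z\subseteq\mathcal M$ be analytic of pure dimension. Let $\Phi$ be holomorphic on $\mathcal M\times B_3$, with $|\Phi|\le1$ and $\sup_{B_1}|\Phi(y,\cdot)|\ge\exp(-A)$ for all $y\in Z$, where $A\ge1$. Then
\[
\vol\bigl(\{\Phi=0\}\cap((Z\cap L)\times B_2)\bigr)=O\bigl(A\vol(Z\cap L')\bigr),
\]
where the implied constant depends only on $n$, $\mathcal M$, $L$, and $L'$.
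\end{propn}

\begin{proof}
Apply the Poincar\'e--Lelong formula on $Z\times B_3$ and integrate by parts against a cutoff function. This bounds the left side by a constant times the integral of $\bigl|\log|\Phi|\bigr|$ over $(Z\cap L')\times B_{5/2}$. For each $y\in Z$, the function $A^{-1}\log|\Phi(y,\cdot)|$ is plurisubharmonic and non-positive on $B_3$, with supremum at least $-1$ on $B_1$. Such functions form a bounded subset of $L^1(B_{5/2})$. Conclude by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:2}]
Take the data of Lemma \ref{lem:1}. Each $(t_0,c_i)$ is a generic point of $Y$ by (i). So $Y_{t_0}$ is smooth at $c_i$, and $f_{t_0}^k|_{Y_{t_0}}$ is an immersion there. After shrinking $U$, the map $\hat f^k$ therefore sends an open neighbourhood of $(t_0,c_i)$ in $Y$ biholomorphically onto a hypersurface $\{\phi_i=0\}\subset U\times\Delta_i$. Here $\Delta_i$ is a ball about $\gamma_i(t_0)$, and $\phi_i$ is holomorphic near the closure of $U\times\Delta_i$, with $|\phi_i|\le1$ and $\partial_z\phi_i$ nowhere zero. Shrinking $U$ again, we may assume it is a ball with $\gamma_i(U)\subset\frac12\Delta_i$. For large $j$ define
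\[
\psi_i(t)=\phi_i(t,\gamma_i(t)),\qquad\phi_{i,j}(t,x)=\phi_i(t,h_{i,j}(t,x)).
\]
By (iii), we may assume that $t_0$ is the only common zero of $\psi_1,\ldots,\psi_D$ in $\overline U$. As $\dim U=D$, no $\psi_i$ vanishes identically. By (ii), there is a constant $A_0$ such that on $U\times B_3$
\begin{equation}\label{eq:phi}
|\phi_{i,j}-\psi_i|=O(2^{-j})\qquad\text{and}\qquad\|\partial_x\phi_{i,j}\|\ge\exp(-A_0j).
\end{equation}
The second bound holds because the inverse of $\partial_xh_{i,j}$ is a derivative of $f_t^{mj}$, whose norm grows at most exponentially in $j$.

Let $V_{i,j}=\{\phi_{i,j}=0\}\subset U\times B_3$. The map $\hat f^{k+mj}$ identifies an open subset of $Y$ with $V_{i,j}$, and it pulls $T$ back to $d^{k+mj}T$. Fix a ball $U'\Subset U$ about $t_0$, and let $E_{i,j}\subset Y$ correspond to $V_{i,j}\cap(U'\times B_1)$. By \eqref{eq:phi}, the set $E_j:=E_{1,j}$ lies over a set
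\[
\Pi_j=\{t\in U':|\psi_1(t)|\le A_12^{-j}\},
\]
with $A_1$ independent of $j$. We estimate the three terms of Proposition \ref{propn:moment} as $j\to\infty$.

\smallskip\noindent\emph{Step 1: $\lambda\{z_1\in E_j\}\ge c\,d^{-nmj}$ for some $c>0$.}
For $\mathbf j=(j_1,\ldots,j_D)$, let $V_{\mathbf j}\subset U\times B_3^D$ be the fibre product of the $V_{i,j_i}$ over $U$. Then
\[
\lambda\{z_i\in E_{i,j_i}\text{ for all }i\}
=d^{-n\sum_i(k+mj_i)}\int_{U'\times B_1^D}T_1^n\wedge\ldots\wedge T_D^n\wedge[V_{\mathbf j}].
\]
Let $\delta\ge1$ be the multiplicity of $t_0$ as a zero of $(\psi_1,\ldots,\psi_D)$, and let $\min j_i\to\infty$. By \eqref{eq:phi} and Rouch\'e's theorem, $V_{\mathbf j}$ is eventually a $\delta$-sheeted branched cover of $B_3^D$, on which $t\to t_0$ uniformly. So $[V_{\mathbf j}]\to\delta\,[\{t_0\}\times B_3^D]$. Hence the lower limit of the integral is at least $\mu_{t_0}(B_1)^D>0$. Now fix $j_2,\ldots,j_D$ large and put $j_1=j$.

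\smallskip\noindent\emph{Step 2: $\beta(\Pi_j)=o(1/j)$.}
The function $\log|\psi_1\circ\pi|$ is plurisubharmonic and $\pi$ is proper, so $\log|\psi_1|$ is $\beta$-integrable on $U'$. For large $j$ we have $j\le2\bigl|\log|\psi_1|\bigr|$ on $\Pi_j$. Since the $\Pi_j$ decrease to a $\beta$-null set, $j\,\beta(\Pi_j)\to0$ by dominated convergence.

\smallskip\noindent\emph{Step 3: $\lambda_2\{z_1,z_{D+1}\in E_j\}=O(j\,d^{-2nmj})$.}
Let
\[
W_j=V_{1,j}\times_UY\times_U\ldots\times_UY\times_UV_{1,j},
\]
with $D-1$ factors $Y$. Because $D\ge2$, both $T_1$ and $T_{D+1}$ occur in $\lambda_2$ to the power $n$. So the quantity to be estimated equals
\[
d^{-2n(k+mj)}\int T_1^n\wedge T_2^{n-1}\wedge T_3^n\wedge\ldots\wedge T_{D+1}^n\wedge[W_j],
\]
the integral being taken over $U'\times B_1\times(\P^n)^{D-1}\times B_1$. By CLN, it suffices to show that $W_j$ has volume $O(j)$ in a fixed neighbourhood of the closure of that set.

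Since $\phi_{1,j}\to\psi_1\not\equiv0$, the volume of $V_{1,j}$ is $O(1)$ on compact subsets of $U\times B_3$. We adjoin the other factors one at a time using Proposition \ref{propn:vol}. For a factor $Y$, cover $\P^n$ by the balls $B_2$ of finitely many charts and let $\Phi$ be a suitably scaled equation of $Y$. This equation vanishes identically on no fibre, so $A=O(1)$ and the volume stays bounded. For the last factor take $\Phi=\phi_{1,j}$. By \eqref{eq:phi} and Cauchy's estimate, $A=O(j)$, as required.

\smallskip
If the $\lambda_i$ were all equal, then Proposition \ref{propn:moment} and the three steps would give
\[
e\,c^2d^{-2nmj}\le o(1/j)\cdot O(j\,d^{-2nmj}),
\]
which is false for large $j$.
\end{proof}

\end{document}
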